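\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bs}{\bm{s}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\mm}{\bm{m}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\HB}{\mathrm{HB}}
\newcommand{\D}{\mathcal{E}}

\begin{document}

\title{Diluted synchronous Monte Carlo method and its efficiency at arbitrary temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The synchronous Monte Carlo method (SyncMC) updates densely coupled Ising spins in parallel without violating detailed balance, but its diagonal shift freezes the spins for a time exponential in the inverse temperature $\beta$. We remove this slowdown by applying the update to blocks of spins whose mutual couplings have a small spectral norm. For every coupling matrix $J$, field, temperature, and size $N$, we construct blocks for which $O(1+\beta\|J\|+\beta^2\max_i\sum_jJ_{ij}^2)$ steps, each made of two matrix--vector products, are worth one heat-bath sweep in the equilibrium autocorrelation time of any observable. These steps cost $O(N^2)$ operations in total, uniformly in $\beta$. The term linear in $\beta$ is unavoidable for any method that makes the spins conditionally independent. We also obtain a sharp bound for SyncMC itself. It proves that synchronous and sequential dynamics have the same equilibrium plateau, dynamical transition temperature, and relaxation-time exponent whenever $\|J\|$ is bounded, as in the random orthogonal model.
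\end{abstract}

\maketitle

\paragraph*{Introduction.}
When every spin interacts with every other, a Metropolis or heat-bath sweep is a chain of $N$ dependent updates, which is poorly suited to parallel hardware.
Gaussian auxiliary fields offer a way out, since the spins decouple once these fields are given~\cite{Martens,Zhang}.
Kabashima~\cite{K1} recently developed this scheme, named synchronous Monte Carlo (SyncMC), into a tool for glassy dynamics, derived its dynamical mean-field theory (DMFT), and applied it to the random orthogonal model (ROM)~\cite{MPR}.
Its value depends on how many parallel steps are worth one sweep.
Reference~\cite{K1} argued from measured flip rates that this number does not grow with $N$, but found that it grows quickly on cooling.
A later study reported $10^2$--$10^3$ steps per sweep for the ROM at $T=0.1$, and argued, assuming a separation of time scales, that the two dynamics obey the same slow equations~\cite{K2}.

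Rigorous work has mostly concerned weak couplings.
Sequential dynamics can be simulated in parallel under a Dobrushin-type bound~\cite{LiuYin}, which mean-field spin glasses violate at fixed temperature.
SyncMC, known in computer science as restricted Gaussian dynamics, converges quickly under a high-temperature condition on the spectrum of $\beta J$~\cite{ChenEldan,CLYZ}.
Exact resampling of $k$ random spins is faster than a single update by a factor of order $k$~\cite{Lee}.
At high temperature this has been implemented approximately for blocks of $o(N)$ spins~\cite{Lee,ADH}, in Ref.~\cite{ADH} with SyncMC as a subroutine.
Closest to our bound for SyncMC is Ref.~\cite{HSPI}, which shows that the Poincar\'e inequalities for the heat bath and for the continuous auxiliary-field measure are equivalent up to constants depending on the largest eigenvalue of the scaled couplings.

In this Letter we show that the slowdown of SyncMC can be exponential in $\beta=1/T$, and we give a method for which it is at most quadratic, for every pairwise Ising model.
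The method retains exact detailed balance and uses the same operations as SyncMC.
The analysis compares transition operators rather than spectral gaps, so it remains informative in glassy phases, where the gaps vanish as $N\to\infty$.
Proofs are given in the Supplemental Material (SM); no simulations are used.

\paragraph*{Algorithm.}
Let $\bs\in\{\pm1\}^N$ have the distribution $P(\bs)\propto e^{-\beta H(\bs)}$, where
\begin{equation}
H(\bs)=-\tfrac12\bs^{\top}J\bs-\bm h^{\top}\bs
\end{equation}
and $J$ is symmetric.
We set $J_{ii}=0$, which does not change $P$, and write $M=\beta J$.
For a set of sites $S$, called a block, $M_{SS}$ is the corresponding principal submatrix.
Fix a shift $c>0$, put $a=\beta c$, and prepare a list of blocks for each of which $A_S\equiv M_{SS}+aI$ is positive semidefinite.
One step of \emph{diluted SyncMC} picks $S$ uniformly from the list, draws a standard normal vector $\bz$, and sets
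\begin{subequations}
\label{eq:update}
\begin{align}
\by&=(M\bs+a\bs+\beta\bm h)_S+A_S^{1/2}\bz,\\
s_i'&=\pm1\ \text{with probability}\ \frac{1\pm\tanh y_i}{2}\quad(i\in S).
\end{align}
\end{subequations}
The spins outside $S$ are kept.
SyncMC is the case in which the only block is the whole system, which forces $c\ge-\lambda_{\min}(J)$.
Smaller blocks allow a smaller shift, and we shall choose them so that $c=2T$.
The self-field $a s_i$ then stays of order one at all temperatures.

\emph{Detailed balance.}---%
For given $S$, let $Y$ consist of the spins outside $S$ and of $\bxi=A_S^{1/2}\bs_S+\bz$.
In $P(\bs)\exp(-\frac12|\bxi-A_S^{1/2}\bs_S|^2)$ the terms quadratic in $\bs_S$ add up to a constant, so $P(\bs_S|Y)\propto e^{\by\cdot\bs_S}$, with $\by$ a function of $Y$.
Equation~\eqref{eq:update} thus draws $Y$ given $\bs$, and then $\bs'$ given $Y$.
Such a two-stage update is reversible with respect to $P$~\cite{LWK}, and so is its average $W$ over the list.

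\paragraph*{Comparison with sequential dynamics.}
We regard $W$ as an operator on observables, with the inner product $(f,g)=\sum_{\bs}P(\bs)f(\bs)g(\bs)$.
The notation $X\preceq X'$ means $(f,Xf)\le(f,X'f)$ for all $f$.
Random-site heat-bath dynamics run for $t$ sweeps is described by $e^{-tL}$, where
\begin{equation}
L=\sum_iQ_i,\qquad Q_if=f-\E[f\,|\,\bs_{\setminus i}].
\end{equation}
The Metropolis generator lies between $L$ and $2L$, so it needs no separate treatment.
Let $p_i$ be the probability that $i\in S$, and $p_+=\max_ip_i$.
Our bounds have the form
\begin{equation}
\theta L\,(I+\alpha\theta L)^{-1}\ \preceq\ I-W\ \preceq\ p_+L .
\label{eq:main}
\end{equation}
On slow modes, one step is therefore worth between $\theta$ and $p_+$ sweeps.

To make this precise, take any $f$ with zero mean and unit variance.
Its integrated autocorrelation times are $\tau=\sum_{t\ge0}(f,W^tf)$, in steps, and $\tau_\HB=\int_0^\infty(f,e^{-tL}f)\,dt$, in sweeps.
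Inverting Eq.~\eqref{eq:main} gives (SM Sec.~\ref{sec:basic})
\begin{equation}
\tau_\HB/p_+\le\tau\le\tau_\HB/\theta+\alpha .
\label{eq:tau}
\end{equation}
Maximizing over $f$ gives the same inequalities for the relaxation times, i.e., the inverse spectral gaps.

\paragraph*{Results.}
\emph{(i) SyncMC.}---%
For any $N$, $J$, $\bm h$, $\beta$, and admissible $c$, SyncMC satisfies Eq.~\eqref{eq:main} with $\alpha=p_+=1$ and
\begin{equation}
\frac1\theta=\Big(1+\frac{\lambda_{\max}(J)}{c}\Big)\Big(\frac1{\varepsilon(\beta c)}-1\Big)
\label{eq:theta1}
\end{equation}
(SM Sec.~\ref{sec:one}).
Here, with $Dz$ the standard Gaussian measure,
\begin{equation}
\varepsilon(a)=\int\frac{e^{-a/2}\,Dz}{\cosh(\sqrt a z)},\qquad
\frac{e^{-a/2}}{\sqrt{1+a}}\le\varepsilon(a)\le e^{-a/2}.
\label{eq:eps}
\end{equation}
The bound is attained for $J=0$ and $\bm h=0$, at every $c$.
It proves the $N$ independence suggested in Ref.~\cite{K1}, for every observable.
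With the minimal shift and large $N$, it gives $1/\theta\lesssim10^3$ for the ROM at $T=0.1$ and $1/\theta\lesssim31$ for the Sherrington--Kirkpatrick (SK) model at $T=0.5$.
The conversion factors measured in Ref.~\cite{K2}, for Metropolis updates after a quench, are of the same size: $10^2$--$10^3$ and $15$--$18$.

\emph{(ii) Diluted SyncMC.}---%
Our main result removes the exponential factor from Eq.~\eqref{eq:theta1}.
With $\|J\|$ the spectral norm, define
\begin{equation}
\kappa=2+4\beta\|J\|+64\beta^2\max_i\sum_jJ_{ij}^2 .
\label{eq:kappa}
\end{equation}
For any $N$, $J$, and $\beta$, a randomized polynomial-time procedure produces a list of $O(\kappa^2\ln2N)$ blocks such that, for $c=2T$ and every $\bm h$, Eq.~\eqref{eq:main} holds with
\begin{equation}
\theta=\frac1{52\kappa},\qquad p_+\le\frac2\kappa,\qquad\alpha=32
\label{eq:theta2}
\end{equation}
(SM Secs.~\ref{sec:two}--\ref{sec:blocks}).
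The upper and lower values of a step now differ by a universal factor.
The list and the matrices $A_S^{1/2}$ are computed once.
Afterwards a step takes parallel time (span) $O(\log N)$ and, on average, $O(N^2/\kappa)$ operations.
The equivalent of a sweep thus has span $O(\kappa\log N)$ and costs $O(N^2)$ operations, with universal constants.
Since $\sum_jJ_{ij}^2\le\|J\|^2$, we always have $\kappa=O(1+\beta^2\|J\|^2)$.
No assumption is made on the randomness of $J$ or on the phase of the system.

\emph{(iii) Lower bounds.}---%
For any $J$ and $\bm h=0$, each spin has $\tau\ge e^{\beta c/2}$ under SyncMC (SM Sec.~\ref{sec:lower}).
This can be entirely an artifact of the algorithm.
Take the antiferromagnet $J_{ij}=-1/N$ and let $N\to\infty$ at fixed $\beta$, so that $\kappa\to2+4\beta$.
The heat-bath relaxation time is at most one sweep, that of SyncMC is at least $e^{\beta/2}$ steps, and that of diluted SyncMC is $O(1+\beta)$ steps.
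Moreover, in this model \emph{every} two-stage update $\bs\to Y\to\bs'$ in which the spins are independent given $Y$ has a relaxation time of at least $1+\beta\ge\kappa/4$ steps.
Within this class of methods, the guarantee $\theta\propto1/\kappa$ is therefore optimal as a function of $\kappa$.
The exponential separation also occurs for random rotation-invariant couplings (SM Sec.~\ref{sec:lower}).

\emph{(iv) Mean-field spin glasses.}---%
In the ROM, $J$ has Haar-distributed eigenvectors and equally many eigenvalues $\pm1$; in the SK model, the $J_{ij}$ are centered Gaussians of variance $1/N$.
For these models plain random blocks suffice.
At fixed $T\le1$, include each site independently with probability $0.95T^2$, and discard the rare blocks with $\|J_{SS}\|>2T$.
With $c=2T$ and a list of $\lceil\ln^2N\rceil$ blocks, Eq.~\eqref{eq:main} holds with $\alpha=2$ and
\begin{equation}
1/\theta=13\beta^2+2\beta ,
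\label{eq:theta3}
\end{equation}
with probability tending to one as $N\to\infty$ (SM Sec.~\ref{sec:mf}).
During these $1/\theta$ steps each row of $J$ is used fewer than $15$ times on average, whatever the temperature.
For the ROM at $T=0.1$, the step counts from Eqs.~\eqref{eq:theta1} and \eqref{eq:theta3} are similar, but a diluted step uses only $1\%$ of the rows.
At $T=0.05$ the bounds are about $2\times10^5$ and $5\times10^3$ steps, respectively.

\emph{(v) Independence of the glass transition from the dynamics.}---%
Let $C(t)=N^{-1}\sum_i(s_i,W^ts_i)$ be the equilibrium spin correlation, and $C_\HB(t)$ its heat-bath counterpart.
Let $\bar C(t)$ and $\bar C_\HB(t)$ be their averages over a geometric and an exponential time of mean $t$, respectively.
Equation~\eqref{eq:main} implies
\begin{equation}
\bar C_\HB(p_+t)\le\bar C(t)\le\bar C_\HB(\theta t)+\frac{\alpha}{\alpha+t}.
\label{eq:corr}
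\end{equation}
If $\|J\|$ and $c$ are bounded, the constants can be chosen independently of $N$, and we may let $N\to\infty$ before $t\to\infty$.
Hence the plateau $q=\lim_t\lim_NC(t)$ is exactly the same for SyncMC, diluted SyncMC, and sequential dynamics.
So is the dynamical transition temperature $T_{\rm d}$, at which $q$ becomes nonzero in zero field.
If $\sum_tC(t)$ diverges as a power of $T-T_{\rm d}$, the exponent is also common to all of them (SM Sec.~\ref{sec:basic}).
These statements use neither the DMFT nor an assumed separation of time scales.

\paragraph*{Discussion.}
The blocks play the role of the sublattices in a checkerboard update.
A fully connected model has no non-interacting sublattices, but it has extensive subsets on which the interaction is of order $T$ in spectral norm, and an auxiliary field cancels such an interaction at constant cost.

Three limitations should be noted.
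First, Eq.~\eqref{eq:main} concerns equilibrium fluctuations.
Reference~\cite{K1} asks whether the plateau and the fluctuation-dissipation ratio \emph{after a quench} depend on the dynamics.
Result (v) settles only the equilibrium counterpart of this question; for aging, the evidence remains that of Ref.~\cite{K2}.
Second, our lower bound is linear in $\beta$, and we do not know whether the $\beta^2$ term is necessary.
Third, the numbers in (iv) compare guarantees, whose constants we have not optimized, and are not measured speedups.

In summary, restricting the synchronous update to blocks of small spectral norm reduces its worst-case slowdown from exponential to quadratic in $\beta\|J\|$, while keeping detailed balance and logarithmic span per step.
The same analysis shows that synchronous and sequential updates see the same equilibrium glass transition.

\clearpage
\onecolumngrid
\begin{center}
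{\large\bfseries Supplemental Material}
\end{center}
\setcounter{equation}{0}\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\setcounter{secnumdepth}{2}
\makeatletter\renewcommand{\p@subsection}{}\makeatother

\noindent
Section~\ref{sec:basic} proves the upper bound in Eq.~\eqref{eq:main} and derives the consequences of that equation.
Section~\ref{sec:one} treats a single block and proves result (i).
Sections~\ref{sec:two}--\ref{sec:blocks} prove results (ii) and (iv), and Sec.~\ref{sec:lower} proves result (iii).
We write
\begin{equation}
\|f\|^2=(f,f),\qquad
\D(f)=(f,Lf)=\sum_i\|Q_if\|^2,\qquad
\sigma^2=\max_i\sum_jM_{ij}^2 .
\end{equation}
Each $Q_i$ is an orthogonal projection, and $\|Q_if\|$ is the distance from $f$ to the functions that do not depend on $s_i$.

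\section{Transition operators and correlation functions}
\label{sec:basic}

\subsection{Upper bound}
Let $W_S$ be the update of a fixed block, so that $W=\E_SW_S$.
Draw $\bs$ from $P$ and then $Y$ given $\bs$, and put $\hat f(Y)=\E[f|Y]$.
Then $W_Sf=\E[\hat f|\bs]$ and $(f,W_Sf)=\E\hat f^2$.
Hence $0\preceq W_S\preceq I$, and
\begin{equation}
(f,(I-W_S)f)=\E\,\Var(f|Y),\qquad
(f,(W_S-W_S^2)f)=\E\,\Var(\hat f|\bs).
\label{eq:var}
\end{equation}
Given $Y$, the spins in $S$ are independent.
The Efron--Stein inequality~\cite{ES} bounds the variance of a function of independent variables by the sum of its mean one-variable conditional variances.
Since dropping a conditioning cannot decrease a mean variance,
\begin{equation}
\E\,\Var(f|Y)\le\sum_{i\in S}\E\,\Var(f|Y,\bs_{\setminus i})\le\sum_{i\in S}\E\,\Var(f|\bs_{\setminus i})=\sum_{i\in S}\|Q_if\|^2 .
\end{equation}
Averaging over $S$ gives $I-W\preceq p_+L$.
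This direction of the comparison is standard~\cite{ChenEldan}.

Equation~\eqref{eq:var} also explains the observation of Ref.~\cite{K1} that the minimal shift is best.
Raising $a$ to $a'$ gives the same chain as adding to $Y$ the observation $\sqrt{a'-a}\,\bs_S+\bz'$, with $\bz'$ an independent standard normal vector.
This cannot increase $\E\,\Var(f|Y)$, so it cannot shorten the integrated autocorrelation time of any observable.

\subsection{Consequences of the comparison}
Inversion reverses the order of positive definite operators.
The space of zero-mean functions is invariant under $W$ and $L$, and $L$ is positive definite on it.
On this space Eq.~\eqref{eq:main} becomes
$(p_+L)^{-1}\preceq(I-W)^{-1}\preceq(\theta L)^{-1}+\alpha I$, which is Eq.~\eqref{eq:tau}.

The time-averaged correlations are
\begin{align}
\bar C(t)&\equiv\sum_{n\ge0}\frac{t^n\,C(n)}{(1+t)^{n+1}}=\frac1N\sum_i\big(s_i,[I+t(I-W)]^{-1}s_i\big),\\
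\bar C_\HB(t)&\equiv\int_0^\infty du\,e^{-u}C_\HB(tu)=\frac1N\sum_i\big(s_i,(I+tL)^{-1}s_i\big).
\end{align}
Multiply Eq.~\eqref{eq:main} by $t$, add $I$, and invert.
Equation~\eqref{eq:corr} follows because, for $\lambda\ge0$,
\begin{equation}
\Big(1+\frac{t\theta\lambda}{1+\alpha\theta\lambda}\Big)^{-1}
=\frac{\alpha}{\alpha+t}+\frac{t}{\alpha+t}\,\frac1{1+(\alpha+t)\theta\lambda}
\le\frac{\alpha}{\alpha+t}+\frac1{1+t\theta\lambda}.
\end{equation}

Now consider a sequence of models with bounded $\|J\|$, $c$, and $\beta$.
Then $\theta$ is bounded below.
This is clear for Eq.~\eqref{eq:theta2}, and for Eq.~\eqref{eq:theta1} it follows from $1/\varepsilon(a)-1\le e^a-1$.
The functions $C$ and $C_\HB$ are nonincreasing with values in $[0,1]$, so every sequence has a subsequence along which both converge pointwise.
Along any such subsequence, Eq.~\eqref{eq:corr} passes to the limit by dominated convergence, with $p_+$ replaced by $1$ and $\theta$ by its lower bound.
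As $t\to\infty$, the limiting functions $\bar C$ and $\bar C_\HB$ tend to the respective plateaus, which are therefore equal.
By monotone convergence, $t\bar C(t)\to\sum_nC(n)$ and $t\bar C_\HB(t)\to\int_0^\infty C_\HB$.
Multiplying Eq.~\eqref{eq:corr} by $t$ shows that these two integrated times obey Eq.~\eqref{eq:tau} after the limit $N\to\infty$.
They thus diverge at the same temperature and with the same exponent, which proves result (v).

\section{Update of a single block}
\label{sec:one}
We prove that, for a fixed block and any $\Gamma\ge(\|A_S\|/a)\,[1/\varepsilon(a)-1]$,
\begin{equation}
\|f-W_Sf\|^2+\frac1\Gamma\sum_{i\in S}\|Q_iW_Sf\|^2\le(f,(I-W_S)f).
\label{eq:one}
\end{equation}
Thus an observable that is slow under $W_S$ is close to one that is slow under the heat bath on $S$.
Splitting a function into a regular part and a remainder is a known device for comparing Markov chains with diffusions~\cite{LM}.
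Here the regularity of $W_Sf$ comes from a reweighting of the auxiliary field that erases one spin.

\subsection{Erasing a spin}
Let $k_{\bs}(\bxi)$ be the Gaussian density of $\bxi$ given $\bs$, and let $\bs^{(i)}$ be $\bs$ with spin $i\in S$ flipped.
The column $\bm b_i$ of $A_S^{1/2}$ satisfies $|\bm b_i|^2=a$.
With $\bz=\bxi-A_S^{1/2}\bs_S$,
\begin{equation}
\frac{k_{\bs^{(i)}}}{k_{\bs}}=e^{-2w_i},\qquad w_i\equiv a+s_i\,\bm b_i\cdot\bz .
\label{eq:w}
\end{equation}
Given $\bs$, the variable $w_i$ is Gaussian with mean $a$ and variance $a$.
Its density is $e^{w-a/2}$ times that of a centered Gaussian of variance $a$.
Using $1-\tanh w=e^{-w}/\cosh w$ and the symmetry of the centered Gaussian, we find
\begin{equation}
\E(1-\tanh w_i)=\E(1-\tanh w_i)^2=\varepsilon(a).
\label{eq:mom}
\end{equation}
The bounds in Eq.~\eqref{eq:eps} follow from $1\le\cosh x\le e^{x^2/2}$.
The weight $\phi_i=(1-\tanh w_i)/\varepsilon$ therefore has mean $1$ and variance $1/\varepsilon-1$.
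By Eq.~\eqref{eq:w},
\begin{equation}
\phi_i\,k_{\bs}=\frac2\varepsilon\,\frac{k_{\bs}\,k_{\bs^{(i)}}}{k_{\bs}+k_{\bs^{(i)}}},
\end{equation}
which is unchanged when $s_i$ is flipped.
Hence $\E[\phi_i\hat f|\bs]$ does not depend on $s_i$, and
\begin{equation}
\|Q_iW_Sf\|^2\le\big\|W_Sf-\E[\phi_i\hat f|\bs]\big\|^2=\E\big[\Cov(\phi_i,\hat f|\bs)^2\big].
\label{eq:erase}
\end{equation}

\subsection{Summing over the sites}
Fix $\bs$.
Each $\phi_i$ is the same bounded function of the standard normal variable $s_i\bm b_i\cdot\bz/\sqrt a$.
These variables have the correlation matrix $r_{ij}=s_is_j(A_S)_{ij}/a$, which satisfies $0\preceq r\preceq\rho I$ with $\rho=\|A_S\|/a$.
Expansion in orthonormal Hermite polynomials gives
\begin{equation}
\Cov(\phi_i,\phi_j|\bs)=\sum_{n\ge1}c_n^2\,r_{ij}^n,\qquad\sum_{n\ge1}c_n^2=\frac1\varepsilon-1 .
\end{equation}
Entrywise products of positive semidefinite matrices are positive semidefinite.
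Multiplying $\rho I-r$ entrywise by $(r_{ij}^{n-1})$, and using $r_{ii}=1$, shows that $(r_{ij}^n)\preceq\rho I$.
The covariance matrix of the $\phi_i$ is thus at most $\Gamma I$.
For $x_i=\Cov(\phi_i,\hat f|\bs)$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\bm x|^4=\Cov\Big(\sum_ix_i\phi_i,\hat f\,\Big|\,\bs\Big)^2\le\Gamma|\bm x|^2\,\Var(\hat f|\bs).
\end{equation}
Together with Eqs.~\eqref{eq:erase} and \eqref{eq:var}, this yields $\sum_{i\in S}\|Q_iW_Sf\|^2\le\Gamma\,(f,(W_S-W_S^2)f)$.
Dividing by $\Gamma$ and adding $(f,(I-W_S)^2f)$ proves Eq.~\eqref{eq:one}.

\subsection{Application to SyncMC}
Take $S$ to be the whole system and $\Gamma=1/\theta$ from Eq.~\eqref{eq:theta1}.
The left side of Eq.~\eqref{eq:one} is at least
\begin{equation}
\min_g\big[\|f-g\|^2+\theta\,\D(g)\big]=\big(f,\theta L(I+\theta L)^{-1}f\big),
\end{equation}
the minimizer being $g=(I+\theta L)^{-1}f$.
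This proves result (i).
For $J=0$ and $\bm h=0$ we have $Ls_i=s_i$, $(I-W)s_i=\varepsilon s_i$, and $\theta/(1+\theta)=\varepsilon$, so equality holds for $f=s_i$.

Reference~\cite{K1} keeps the diagonal of $J$, so that the entries $A_{ii}$ of $A=\beta(J+cI)$ need not be equal.
The proof extends to this case.
One defines $\phi_i$ with $A_{ii}$ in place of $a$, and the same entrywise product gives $(r_{ij}^n)\preceq\|A\|\,\mathrm{diag}(1/A_{ii})$.
The result is $1/\theta=\|A\|\max_i[1/\varepsilon(A_{ii})-1]/A_{ii}$.

\section{A two-spin inequality}
\label{sec:two}
To combine different blocks, we need to control the overlap of $Q_ig$ and $Q_jg$.
For an observable $g$, put $u_i=s_iQ_ig$ and $e_i=\|u_i\|^2=\|Q_ig\|^2$.
We show that, for $i\ne j$,
\begin{equation}
\Delta_{ij}\equiv(Q_ig,Q_jg)+M_{ij}(u_i,u_j)+M_{ij}^2(e_i+e_j)\ge0 .
\label{eq:two}
\end{equation}
An estimate of this type was obtained by Wang~\cite{Wang} for small $|M_{ij}|$.
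We need it for couplings of any strength, and give a direct proof.

It suffices to prove Eq.~\eqref{eq:two} conditionally on the other $N-2$ spins.
Write $x=s_i$, $y=s_j$, $B=M_{ij}$, and $\omega=\tanh B$.
The conditional distribution has the form $Z^{-1}e^{Bxy+\eta x+\eta'y}$, and $g=g_0+g_1x+g_2y+g_3xy$.
Since $x-\tanh v=xe^{-xv}/\cosh v$,
\begin{equation}
u_i=e^{-x(\eta+By)}F(y),\quad u_j=e^{-y(\eta'+Bx)}G(x),\qquad
F(y)=\frac{g_1+g_3y}{\cosh(\eta+By)},\quad G(x)=\frac{g_2+g_3x}{\cosh(\eta'+Bx)} .
\end{equation}
Let $F_\pm=F(1)\pm F(-1)$, and define $G_\pm$ in the same way.
The identity $(xy+\omega)e^{-Bxy}=xy/\cosh B$ gives
\begin{equation}
(Q_ig,Q_jg)+\omega(u_i,u_j)=\frac1Z\sum_{x,y}(xy+\omega)e^{-Bxy}F(y)G(x)=\frac{F_-G_-}{Z\cosh B}.
\label{eq:id}
\end{equation}
Both $\sum_yy\cosh(\eta+By)F(y)$ and $\sum_xx\cosh(\eta'+Bx)G(x)$ equal $2g_3$.
Therefore
\begin{equation}
F_-\cosh\eta+\omega F_+\sinh\eta=G_-\cosh\eta'+\omega G_+\sinh\eta' .
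\end{equation}
Apply $UV\ge-(U-V)^2/4$ to $U=F_-\cosh\eta$ and $V=G_-\cosh\eta'$, and use $\sinh^2\le\cosh^2$.
This gives
\begin{equation}
F_-G_-\ge-\frac{\omega^2}{2}\Big(\frac{\cosh\eta}{\cosh\eta'}F_+^2+\frac{\cosh\eta'}{\cosh\eta}G_+^2\Big).
\label{eq:FG}
\end{equation}
Next, $\cosh(\eta+By)\ge(1-|\omega|)\cosh\eta\cosh B$, and $F_+^2\le2\cosh\eta'\sum_ye^{\eta'y}F(y)^2$ by the Cauchy--Schwarz inequality.
Hence
\begin{equation}
e_i=\frac2Z\sum_ye^{\eta'y}\cosh(\eta+By)F(y)^2\ge\frac{(1-|\omega|)\cosh B}{Z}\,\frac{\cosh\eta}{\cosh\eta'}\,F_+^2 ,
\label{eq:ei}
\end{equation}
and likewise for $e_j$.
Since $\cosh^{-2}B=1-\omega^2$, Eqs.~\eqref{eq:FG} and \eqref{eq:ei} bound Eq.~\eqref{eq:id} from below by $-\frac12\omega^2(1+|\omega|)(e_i+e_j)$.
Using $|(u_i,u_j)|\le(e_i+e_j)/2$ to replace $\omega$ by $B$, we obtain
\begin{equation}
\Delta_{ij}\ge\Big[B^2-\frac{\omega^2(1+|\omega|)}2-\frac{|B|-|\omega|}2\Big](e_i+e_j).
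\end{equation}
For $|B|\le1/2$ the bracket is at least $B^2-\frac34B^2-\frac16|B|^3\ge0$.
For $|B|\ge1/2$ it is at least $(|B|-|\omega|)(|B|+|\omega|-\frac12)\ge0$.
This proves Eq.~\eqref{eq:two}.

Summing the definition of $\Delta_{ij}$ over ordered pairs gives
\begin{equation}
0\le\sum_{i\ne j}\Delta_{ij}\le\|Lg\|^2+\big[\lambda_{\max}(M)+2\sigma^2-1\big]\D(g).
\label{eq:sum}
\end{equation}
Taking $g$ to be an eigenfunction shows in particular that
\begin{equation}
\mathrm{gap}(L)\ge1-\lambda_{\max}(M)-2\sigma^2 .
\label{eq:gap}
\end{equation}
Sharper gap criteria are known~\cite{GSZ}.
What we need in the next section is the positivity of each $\Delta_{ij}$ separately, which holds at all temperatures.

\section{Combining the blocks}
\label{sec:combine}
Let $a=2$, and let $p_{ij}$ be the probability that both $i$ and $j$ belong to $S$.
Suppose that
\begin{equation}
\|M_{SS}\|\le2\ \text{ for every block},\qquad p_i\ge p_->0,\qquad p_{ij}\le\alpha\,p_ip_j\quad(i\ne j).
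\label{eq:hyp}
\end{equation}
Then $0\preceq A_S\preceq4I$, so Eq.~\eqref{eq:one} holds for all blocks with $\Gamma=2(e\sqrt3-1)<7.42$.
We prove that
\begin{equation}
I-W\succeq L(\gamma I+\alpha L)^{-1},\qquad
\gamma=\frac{3+\Gamma}{p_-}+\alpha\big(\|M\|+2\sigma^2\big).
\label{eq:combine}
\end{equation}
This is the lower bound in Eq.~\eqref{eq:main} with $\theta=1/\gamma$.
It remains true if $\gamma$ or $\alpha$ is increased in the first expression.

For an observable $g$, define $v_S=\sum_{i\in S}Q_ig/p_i$, so that $\E_Sv_S=Lg$.
By the definition of $\Delta_{ij}$, we have $(Q_ig,Q_jg)\le\Delta_{ij}-M_{ij}(u_i,u_j)$.
Since $-M_{SS}\preceq2I$,
\begin{equation}
\|v_S\|^2\le\sum_{i\in S}\frac{e_i}{p_i^2}+\sum_{i\ne j\in S}\frac{\Delta_{ij}-M_{ij}(u_i,u_j)}{p_ip_j}
\le3\sum_{i\in S}\frac{e_i}{p_i^2}+\sum_{i\ne j\in S}\frac{\Delta_{ij}}{p_ip_j}.
\end{equation}
We now average over $S$.
Because $\Delta_{ij}\ge0$, the bound on $p_{ij}$ can be applied term by term, and Eq.~\eqref{eq:sum} gives
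\begin{equation}
\E_S\Big[\|v_S\|^2+\Gamma\sum_{i\in S}\frac{e_i}{p_i^2}\Big]
\le\frac{3+\Gamma}{p_-}\D(g)+\alpha\sum_{i\ne j}\Delta_{ij}\le\big(g,(\gamma L+\alpha L^2)g\big).
\label{eq:vS}
\end{equation}
For any $f$, we can write
\begin{equation}
(f,Lg)=\E_S(f,v_S)=\E_S\Big[(f-W_Sf,v_S)+\sum_{i\in S}\frac{(Q_iW_Sf,Q_ig)}{p_i}\Big].
\end{equation}
Apply the Cauchy--Schwarz inequality jointly to the sum and the average.
Equations~\eqref{eq:one} and \eqref{eq:vS} then give
\begin{equation}
(f,Lg)^2\le\big(f,(I-W)f\big)\,\big(g,(\gamma L+\alpha L^2)g\big).
\end{equation}
For $g=(\gamma I+\alpha L)^{-1}f$, both $(f,Lg)$ and the last factor equal $(f,L(\gamma I+\alpha L)^{-1}f)$.
Equation~\eqref{eq:combine} follows.

\section{Construction of the blocks}
\label{sec:blocks}
A matrix with zero diagonal has extensive principal submatrices of small norm~\cite{BT}, and its indices can even be partitioned into a bounded number of such sets~\cite{MSS}.
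Equation~\eqref{eq:hyp} requires, in addition, control of the inclusion probability of every site and every pair.
We obtain it with the barrier method~\cite{BSS}, which was applied to submatrix selection in Ref.~\cite{Youssef} and analyzed in expectation in Ref.~\cite{CMP}.
We bound the averages of the inverse barrier matrices, rather than their traces, and this gives a guarantee for each site.

\subsection{Arbitrary couplings}
Let $p=1/\kappa$, where $\kappa=2+4\|M\|+64\sigma^2$ as in Eq.~\eqref{eq:kappa}.
Let $\mm_j$ be column $j$ of $M$, so that $|\mm_j|^2\le\sigma^2$ and $\sum_j\mm_j\mm_j^\top=M^2$.
For a set $S$ and a number $b$, define
\begin{equation}
X^0(S,b)=bI-8p\sum_{j\in S}\mm_j\mm_j^\top,\qquad X^\pm(S,b)=bI\pm M_{SS}.
\end{equation}
The inverses of $X^\pm$ are padded with zeros to size $N\times N$.
We grow sets $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_N$ while raising the barrier $b_t=1+t/N$.
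For $\mu\in\{0,+,-\}$, write
\begin{equation}
G_t^\mu=X^\mu(S_t,b_t)^{-1},\qquad\tilde G_t^\mu=X^\mu(S_{t-1},b_t)^{-1}.
\end{equation}
In round $t=1,\dots,N$, with probability $p$ we propose one uniformly chosen site $j$, and otherwise none.
The proposed site is added if
\begin{equation}
j\notin S_{t-1},\qquad8p\,\mm_j^\top\tilde G_t^0\mm_j\le\tfrac12,\qquad
\mm_j^\top\tilde G_t^+\mm_j\le\tfrac12,\qquad\mm_j^\top\tilde G_t^-\mm_j\le\tfrac12 .
\label{eq:test}
\end{equation}

\emph{Positivity.}---%
If no site is added, $G_t^\mu=\tilde G_t^\mu$.
If $j$ is added, the rank-one and block inversion formulas give
\begin{equation}
G_t^0=\tilde G_t^0+\frac{8p\,\tilde G_t^0\mm_j\mm_j^\top\tilde G_t^0}{1-8p\,\mm_j^\top\tilde G_t^0\mm_j},\qquad
G_t^\pm=\tilde G_t^\pm+\frac{(\bm e_j\mp\tilde G_t^\pm\mm_j)(\bm e_j\mp\tilde G_t^\pm\mm_j)^\top}{b_t-\mm_j^\top\tilde G_t^\pm\mm_j},
\label{eq:rank}
\end{equation}
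where $\bm e_j$ is the $j$th coordinate vector and we used $M_{jj}=0$.
The denominators are Schur complements, and by Eq.~\eqref{eq:test} they are at least $1/2$.
By induction, all three matrices $X^\mu(S_t,b_t)$ are positive definite.
Positivity of $X^\pm$ at $t=N$ means that $S=S_N$ satisfies $\|M_{SS}\|\le2$.
Positivity of $X^0$ bounds the Gram matrix of the selected columns:
\begin{equation}
\big\|(M^2)_{S_tS_t}\big\|=\Big\|\sum_{j\in S_t}\mm_j\mm_j^\top\Big\|\le\frac1{4p}.
\label{eq:gram}
\end{equation}

\emph{Averages of the inverses.}---%
For $x>0$ we have $1/x-1/(x+N^{-1})\ge N^{-1}(x+N^{-1})^{-2}$.
Raising the barrier therefore gives
\begin{equation}
\tilde G_t^\mu+N^{-1}(\tilde G_t^\mu)^2\preceq G_{t-1}^\mu .
\label{eq:shift}
\end{equation}
Let $\E_t$ be the average over round $t$ given the past.
Each site is proposed with probability $p/N$.
In Eq.~\eqref{eq:rank} we replace the denominators by $1/2$ and extend the sum from the acceptable sites to all sites.
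This gives
\begin{align}
\E_tG_t^0&\preceq\tilde G_t^0+\frac{16p^2}{N}\tilde G_t^0M^2\tilde G_t^0\preceq G_{t-1}^0,\\
\E_tG_t^\pm&\preceq\tilde G_t^\pm+\frac{4p}{N}\big(I+\tilde G_t^\pm M^2\tilde G_t^\pm\big)\preceq G_{t-1}^\pm+\frac{4p}{N}I .
\end{align}
The first line uses $4p\|M\|\le1$ and Eq.~\eqref{eq:shift}.
The second uses $(\bm u\mp\bm v)(\bm u\mp\bm v)^\top\preceq2\bm u\bm u^\top+2\bm v\bm v^\top$, and then Eqs.~\eqref{eq:gram} and \eqref{eq:shift}; Eq.~\eqref{eq:gram} applies because $\tilde G_t^\pm$ vanishes outside $S_{t-1}$.
Since $G_0^0=I$ and $G_0^\pm=0$, we conclude that for all $t$
\begin{equation}
\E\tilde G_t^0\preceq I,\qquad\E\tilde G_t^\pm\preceq4pI .
\end{equation}

\emph{Inclusion probabilities.}---%
Fix $j$ and $t$.
The first condition in Eq.~\eqref{eq:test} fails with probability at most $p$.
By Markov's inequality, the other three fail with probabilities at most $16p\sigma^2$, $8p\sigma^2$, and $8p\sigma^2$.
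The total is at most $p(1+32\sigma^2)\le1/2$.
These events are independent of the proposal in round $t$, and a site can be added only once.
Summing over $t$ gives $\Pr(j\in S)\ge p/2$.
Upper bounds follow because a site must be proposed in order to be added, and distinct sites are proposed in distinct rounds.
Thus
\begin{equation}
p/2\le\Pr(j\in S)\le p,\qquad\Pr(i,j\in S)\le p^2\quad(i\ne j).
\end{equation}

\subsection{A short list}
Run the procedure independently $n=\lceil32\kappa^2\ln2N\rceil$ times, and let $p_i$ and $p_{ij}$ be the frequencies in the resulting list.
By the Chernoff bounds, the events $p_i<p/4$, $p_i>2p$, and $p_{ij}>2p^2$ have probabilities at most $e^{-np/16}$, $e^{-np/3}$, and $e^{-np^2/3}$, respectively.
As $p\le1/2$, each is at most $(2N)^{-4}$.
There are at most $3N^2$ such events, so with probability at least $13/16$ none occurs.
This can be checked, and the list redrawn if necessary.
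The expected cost is polynomial in $N$ and $\kappa$.

The list satisfies Eq.~\eqref{eq:hyp} with $p_-=1/(4\kappa)$ and $\alpha=32$, and it has $p_+\le2/\kappa$.
Since $3+\Gamma<11$ and $\|M\|+2\sigma^2\le\kappa/4$, Eq.~\eqref{eq:combine} gives $\gamma\le44\kappa+8\kappa=52\kappa$.
This proves result (ii).

\subsection{The ROM and the SK model}
\label{sec:mf}
Fix $T\le1$ and put $p=0.95T^2$.
All limits below are in probability as $N\to\infty$.
In the ROM, $J=2\Pi-I$ with $\Pi$ a Haar-distributed projection of rank $N/2$.
The entries $\Pi_{ii}$ are beta distributed and exponentially concentrated at $1/2$, so deleting the diagonal changes $J$ by $o(1)$ in norm.
For both models, $\|M\|\le2\beta+o(1)$ and $\sigma^2\le\beta^2+o(1)$.

Let $S$ contain each site independently with probability $p$, so that $|S|/N\to p$.
For the SK model, $J_{SS}$ is a Wigner matrix, whose norm tends to $2\sqrt p$~\cite{BaiYin}.
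For the ROM with $p<1/2$, $\Pi_{SS}$ belongs to the real Jacobi ensemble, whose extreme eigenvalues tend to $\frac12\pm\sqrt{p(1-p)}$~\cite{Johnstone}.
For $p\ge1/2$ we simply use $\|J\|=1$.
In all cases $\|J_{SS}\|\le2\sqrt p+o(1)$, and $2\sqrt p<2T$.
By Markov's inequality, the probability, given $J$, that a block is discarded tends to zero.

The retained blocks thus have inclusion probabilities $p+o(1)$ for sites and $p^2+o(1)$ for pairs, uniformly.
By Hoeffding's inequality and a union bound, the same holds for the frequencies in a list of $\lceil\ln^2N\rceil$ blocks.
Equation~\eqref{eq:combine} applies with $p_-=p-o(1)$ and $\alpha=1+o(1)$, and gives
\begin{equation}
\gamma\le\Big(\frac{10.42}{0.95}+2\Big)\beta^2+2\beta+o(1)\le13\beta^2+2\beta .
\end{equation}
This proves Eq.~\eqref{eq:theta3}.
The mean number of updates of a site in $1/\theta$ steps is $0.95(13+2T)+o(1)<15$.

\section{Lower bounds}
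\label{sec:lower}

\subsection{Freezing in SyncMC}
Let $\bm h=0$, so that $s_i$ has zero mean and unit variance.
Given $\bxi$, the spin $s_i$ is independent of the others.
By Eq.~\eqref{eq:w}, $s_iw_i=\bm b_i\cdot\bxi-\sum_{j\ne i}M_{ij}s_j$ is a function of $\bxi$ and $\bs_{\setminus i}$.
Since the conditional mean minimizes the squared error, Eqs.~\eqref{eq:var} and \eqref{eq:mom} give
\begin{equation}
(s_i,(I-W)s_i)=\E\,\Var(s_i|\bxi,\bs_{\setminus i})\le\E\big[s_i-\tanh(s_iw_i)\big]^2=\varepsilon(\beta c).
\end{equation}
By Jensen's inequality, $\tau=(s_i,(I-W)^{-1}s_i)\ge1/\varepsilon(\beta c)\ge e^{\beta c/2}$.

\subsection{The antiferromagnet}
Let $J_{ij}=-1/N$ for $i\ne j$, and $\bm h=0$.
Then $\lambda_{\max}(M)=\beta/N$ and $\sigma^2\le\beta^2/N$, so Eq.~\eqref{eq:gap} gives $\mathrm{gap}(L)\ge1-o(1)$.
By Eqs.~\eqref{eq:tau} and \eqref{eq:theta2}, the relaxation time of diluted SyncMC is at most $52(2+4\beta)+32+o(1)$.
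SyncMC requires $c\ge1-1/N$, so its relaxation time is at least $e^{\beta/2}-o(1)$.

Now let $Y$ be any auxiliary variable given which the spins are independent, and let $W$ be the corresponding two-stage update.
Equation~\eqref{eq:var} still holds.
With $m=N^{-1/2}\sum_is_i$, conditional independence gives
\begin{equation}
\frac1N\sum_i(s_i,(I-W)s_i)=\frac1N\sum_i\E\,\Var(s_i|Y)=\E\,\Var(m|Y)\le\Var(m).
\end{equation}
Since $P(\bs)\propto e^{-\beta m^2/2}$, the central limit theorem gives $\Var(m)\to1/(1+\beta)$.
The spectral gap of $W$ is therefore at most $1/(1+\beta)+o(1)$, as stated in result (iii).

\subsection{A rotation-invariant example}
Let $\beta\ge1$, $\bm h=0$, and $J=I-2\Pi$, where $\Pi$ is a Haar-distributed projection of rank $\lfloor\nu N\rfloor$ and $\nu=1/(20\beta^2)$.
This is a ROM with unequal numbers of eigenvalues $\pm1$.
As $N\to\infty$, $\Pi_{ii}\to\nu$ uniformly in $i$, in probability.
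After the diagonal is deleted,
\begin{equation}
\lambda_{\max}(J)\to2\nu,\qquad\lambda_{\min}(J)\to-2(1-\nu),\qquad\sigma^2\to4\beta^2\nu(1-\nu).
\end{equation}
Equation~\eqref{eq:gap} gives $\mathrm{gap}(L)\ge1/2-o(1)$, and $\kappa\le15+8\beta$ for large $N$.
The relaxation time is thus $O(\beta)$ for diluted SyncMC, whereas for SyncMC it is at least $e^{0.95\beta}-o(1)$.

\end{document}
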